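\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\FM{\mathrm{FM}}
\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Calabi--Yau 3-folds with eleven Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct eleven simply connected Calabi--Yau $3$-folds of Picard number two which are derived equivalent and pairwise non-birational.
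They are genus one fibrations of index $23$ over $\PP^2$, obtained by smoothing a union of two conic bundles.
They are also deformation equivalent and have the same polarized Hodge structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Pfaffian--Grassmannian equivalence \cite{BC,Kuz} showed that the derived category of a Calabi--Yau $3$-fold does not determine its birational class.
This paper is about how many birational classes can share one derived category.
For a Calabi--Yau $3$-fold $X$ we write, as in \cite{Ino},
\[
\FM(X)=\{Y \text{ smooth projective}\mid D^b(Y)\cong D^b(X)\}/\text{birational equivalence}.
\]

For Picard number $\rho(X)=1$, further examples with $|\FM(X)|\ge2$ come from Reye congruences \cite{HT}, from intersections of two Grassmannians \cite{OR,BCP}, and from the recent work of Kapustka--Rampazzo--Samal \cite{KRS}.
The pairs of \cite{OR,BCP} are deformation equivalent, and so they are counterexamples to the birational Torelli problem.

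For $\rho(X)>1$, the examples come from fibrations.
Schnell \cite{Sch} found one by dualizing a fibration in abelian surfaces.
Inoue \cite[Theorem 1.2]{Ino} used projective joins to construct three pairs of derived equivalent, non-birational Calabi--Yau $3$-folds with $\rho=2,2,3$.
These are fibered in genus one curves of degree $5$.
Knapp--Scheidegger--Schimannek \cite{KSS} found more pairs of such fibrations, and Morimura \cite{Mor} studied Inoue's pairs as torsors under a common Jacobian.
All of these constructions produce pairs, and we know of no example in the literature with $|\FM(X)|>2$.

The \emph{index} of a genus one fibration is the least positive degree of a divisor on its generic fiber.
A fibration of index $n$ has relative Picard varieties $X^{(k)}$, $k\in(\ZZ/n)^{\times}/\{\pm1\}$, which are derived equivalent to $X$ by Bridgeland--Maciocia \cite{BM}.
For $n=5$ there are only two.
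C\u ald\u araru \cite{Cal} proposed to look for examples with $\rho=2$ and larger index, and proved under suitable assumptions that they would have $|\FM(X)|\ge 2$.
We construct examples of index $23$, and we separate all of their relative Picard varieties.

\begin{Thm}\label{main}
There is a smooth projective family $\{X_s\}_{s\in S}$, over an irreducible base, of simply connected Calabi--Yau $3$-folds with $(h^{1,1},h^{2,1})=(2,8)$, each with a flat genus one fibration $X_s\to\PP^2$ of index $23$.
The $3$-folds
\[
X_s\cong X_s^{(1)},\ X_s^{(2)},\ \dots,\ X_s^{(11)}
\]
have the following properties.
\begin{enumerate}
\item For every $s$, they are derived equivalent and deformation equivalent.
\item For very general $s$, no two of them are birational.
\end{enumerate}
In particular, $|\FM(X_s)|\ge 11$ for very general $s$.
\end{Thm}

A derived equivalence of Calabi--Yau $3$-folds induces an isomorphism of the polarized Hodge structures on $H^3(-,\ZZ)/\text{torsion}$ \cite[Proposition 2.1]{OR}.
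Hence in this deformation class a very general period point comes from at least eleven birational classes.

Our $3$-folds are not given as linear sections.
We obtain them by the smoothing method of Kawamata--Namikawa \cite{KN} and Lee \cite{Lee}, applied to two conic bundles over $\PP^2$ glued along a K3 double plane.
This degeneration is a variant of the stable Sen limit of Clingher--Donagi--Wijnholt \cite{CDW}.
In that setting, physicists have related curves which split in the double cover to discrete symmetries and to large charges \cite{MV,CMV}.
We use twelve split conics whose classes, together with the polarization, span a sublattice of index $46$ in its primitive closure.
This lattice has a symmetry of order $11$, which is responsible for the deformation equivalence in (i).
In turn, deformation equivalence forces the eleven $3$-folds to be either all birational or pairwise non-birational, and the first alternative is ruled out by $\rho=2$.

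The paper is arranged as follows.
Section \ref{sec2} constructs the K3 surfaces, and Section \ref{sec3} constructs the family $\{X_s\}$.
Section \ref{sec4} determines the degenerations of the relative Picard varieties.
Section \ref{sec5} compares their birational classes and completes the proof of Theorem \ref{main}.

We work over $\CC$.
A Calabi--Yau $3$-fold is a smooth projective $3$-fold with $K\sim0$ and $h^1(\cO)=h^2(\cO)=0$.
Projective bundles parametrize quotients of rank one.
On any variety over $\PP^2$, the letter $H$ denotes the pull-back of the class of a line.

\section{Double planes with twelve split conics}\label{sec2}

In this section, we define a lattice $M$ of rank $13$ and describe the K3 surfaces polarized by it.

\subsection{The lattice}
Let $M_0$ be the lattice with basis $H$ and $w_x$, $x\in\ZZ/11\cup\{\infty\}$, where
\[
H^2=2,\qquad w_x^2=-4,\qquad w_j\cdot w_{j+1}=1\quad(j\in\ZZ/11),
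\]
and all other products of basis vectors vanish.
Thus $(\sum_j n_jw_j)^2=-q(n)$, where
\[
q(n)=\sum_{j\in\ZZ/11}\bigl(2n_j^2+(n_j-n_{j+1})^2\bigr).
\]
We will use the following table.
\[
\begin{array}{c|rrrrrrrrrrr}
j&0&1&2&3&4&5&6&7&8&9&10\\ \hline
u_j&1&9&-11&-7&6&8&3&4&-10&2&-5\\
b_j&0&2&-2&-1&1&1&0&1&-2&1&-1\\
\epsilon_j&-1&1&-1&-1&1&1&1&1&-1&1&-1\\
\beta_j&0&1&-1&-1&0&1&0&1&-1&0&0
\end{array}
\]
Its rows satisfy
\[
u_j\equiv 9^j \pmod{23},\qquad 23b_j=4u_j-u_{j-1}-u_{j+1},\qquad 2\beta_j=2b_j-\epsilon_j+\epsilon_{j-1}.
\]
Put
\[
\lambda=\frac1{23}\sum_j u_jw_j,\qquad \tau=\frac12\Bigl(H+\sum_x w_x\Bigr),\qquad M=M_0+\ZZ\lambda+\ZZ\tau .
\]
Then $M/M_0=\langle\lambda\rangle\oplus\langle\tau\rangle\cong\ZZ/23\oplus\ZZ/2$, and $M\cap\QQ H=\ZZ H$.
Let $\Gamma$ be the group of isometries of $M_0$ generated by the following three, each of which fixes the basis vectors not mentioned:
\[
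w_j\mapsto w_{j+1}\ (j\in\ZZ/11);\qquad w_x\mapsto-w_x\ (\text{all }x);\qquad w_\infty\mapsto-w_\infty .
\]

\begin{Lem}\label{lattice}
\begin{enumerate}
\item $M$ is an even lattice of signature $(1,12)$ and discriminant $4\cdot43^2$.
\item $\Gamma$ preserves $M$ and acts transitively on the elements of order $23$ of $M/M_0$.
\item There is no $\delta\in M$ with $\delta^2=-2$ and $\delta\cdot H\in\{0,1\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $\sum b_j=0$ and $\sum u_jb_j=92$. Hence
\begin{gather*}
\lambda\cdot w_j=-b_j,\qquad \lambda^2=-4,\qquad \lambda\cdot\tau=0,\\
\tau\cdot H=1,\qquad\tau\cdot w_j=-1,\qquad\tau\cdot w_\infty=-2,\qquad\tau^2=-6,
\end{gather*}
so $M$ is even.
The form $q$ is positive definite, with determinant
\[
\prod_{\zeta^{11}=1}(4-\zeta-\zeta^{-1})=(2+\sqrt3)^{11}+(2-\sqrt3)^{11}-2=2\cdot 23^2\cdot43^2 .
\]
Multiplying by $2\cdot4$ and dividing by $46^2$ gives the discriminant of $M$.

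(ii) Modulo $M_0$, the three generators fix $\tau$ and multiply $\lambda$ by $9^{-1}$, $-1$ and $1$.
The group $(\ZZ/23)^\times$ is generated by $9$ and $-1$.

(iii) Write $\delta=\frac d2H+\sum n_jw_j+n_\infty w_\infty$ with $d=\delta\cdot H$.
Then $n_\infty\in\frac d2+\ZZ$, and $\delta^2=-2$ forces $q(n)=2$ if $d=0$ and $q(n)=\frac32$ if $d=1$.
By (ii) we may assume that $n=m$ or $n=u/23-m$, where $m\in(\frac d2+\ZZ)^{11}$.

Suppose $n=m$.
If $d=0$, then $q(n)=0$ or $q(n)\ge4$.
If $d=1$, then $q(n)\ge\frac{11}2$.

Suppose $n=u/23-m$.
The differences $m_j-m_{j+1}$ are integers, so $(m_j-m_{j+1})^2\ge\epsilon_j(m_j-m_{j+1})$.
Summation by parts gives
\[
q(n)=4+q(m)-2\sum_j b_jm_j\ \ge\ 4+\sum_j 2m_j(m_j-\beta_j).
\]
If $d=0$, all terms of the last sum are non-negative, so $q(n)\ge4$.
If $d=1$, the five terms with $\beta_j=0$ are at least $\frac12$ and the other six are at least $-\frac12$, so $q(n)\ge\frac72$.
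In every case we have a contradiction.
\end{proof}

\subsection{The K3 surfaces}
An \emph{$M$-surface} is a K3 surface $Z$ with a primitive embedding $M\subset\Pic(Z)$ such that $H$ is ample and no $\delta\in\Pic(Z)$ has $\delta^2=-2$ and $\delta\cdot H\in\{0,1\}$.
Composing the embedding with an element of $\Gamma$ gives another $M$-surface.

\begin{Prop}\label{K3}
\begin{enumerate}
\item $M$-surfaces exist, and any two are joined by a finite chain of analytic families of $M$-surfaces.
\item On an $M$-surface $Z$, the system $|H|$ defines a double cover $\pi:Z\to\PP^2$ branched along a smooth sextic.
The classes $H\pm w_x$ are represented by smooth rational curves $\Sigma_x^\pm$.
These are exchanged by the covering involution $\iota$, and $\pi$ maps each of them isomorphically onto a conic $Q_x$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) The discriminant group of $M$ is generated by two elements.
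By \cite[Theorem 1.14.4 and Corollary 1.13.5]{Nik}, $M$ has a primitive embedding in the K3 lattice $\Lambda$, unique up to isometry, and $M^\perp$ has a hyperbolic plane as a direct summand.
The isometry of $\Lambda$ which is $-1$ on this plane and $1$ on its orthogonal complement fixes $M$ and exchanges the two components of the period domain of $M^\perp$.

Remove from one component the hyperplanes $\delta^\perp$, where $\delta\in\Lambda$, $\delta^2=-2$ and $\delta\cdot H\in\{0,1\}$.
They form a locally finite collection, and they are proper subsets by Lemma \ref{lattice}(iii).
What remains is therefore non-empty and connected.
By the surjectivity of the period map and the Torelli theorem, each remaining point is the period of a unique marked K3 surface on which $H$ is ample.
These surfaces form families locally, and every $M$-surface occurs among them.

(ii) The first statement is the usual description of an ample class of degree two.
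There is no curve $C$ with $C\cdot H=1$.
Indeed, the Hodge index theorem would give $C^2=-2$ or $C^2=0$, and then $C$ or $H-2C$ would be an excluded class.
The classes $H\pm w_x$ have square $-2$ and degree $2$.
They are therefore effective and irreducible, and so they are classes of smooth rational curves.
Since $\iota^*m=(m\cdot H)H-m$ for $m\in \Pic(Z)$, these curves are exchanged by $\iota$.
Hence each maps birationally onto an irreducible conic.
\end{proof}

\section{Calabi--Yau $3$-folds from pairs of conic bundles}\label{sec3}

In this section, we glue two conic bundles along an $M$-surface $Z$ and compute the invariants of the smoothing.
We do not assume that the conics $Q_x$ meet transversally.

\subsection{Conic bundles containing $Z$}
For $L\in\Pic(Z)$, the surjection $\pi^*\pi_*L\to L$ embeds $Z$ in the $\PP^1$-bundle $P=\PP(\pi_*L)$, and the tautological class $\xi$ restricts to $L$.
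The class $K_P+Z$ comes from $\PP^2$ and is trivial on $Z$, so $Z\in|-K_P|$.

Let $\Sigma_1,\dots,\Sigma_m$ be some of the curves $\Sigma_x^\pm$, lying over distinct conics.
We write
\[
Y=Y(L;\Sigma_1,\dots,\Sigma_m)
\]
for the result of blowing up $P$ along these curves in this order.
Each centre is taken in the strict transform of $Z$, which stays anticanonical and isomorphic to $Z$.
The $3$-fold $Y$ is smooth, and it is flat over $\PP^2$ because all fibers are curves.
Let $E_j$ be the total transform of the $j$-th exceptional divisor, so that $E_j|_Z=\Sigma_j$.
Since $K_P^2\cdot H=12$, the normal bundle $N$ of $Z$ in $Y$ satisfies
\begin{equation}\label{normal}
N\equiv 2L-\sum_j\Sigma_j \pmod{\ZZ H},\qquad N\cdot H=12-2m .
\end{equation}

\begin{Lem}\label{ample}
Let $A=a\xi-\sum c_jE_j$ with $a>0$.
Then $A$ is nef over $\PP^2$ if
\begin{equation}\label{sorted}
a/2\ge c_1\ge\dots\ge c_m\ge0,
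\end{equation}
and $A$ is ample over $\PP^2$ if $a/2\ge c_1>\dots>c_m>0$.
\end{Lem}

\begin{proof}
We may assume $m\ge1$.
Put $Z_j=2\xi-E_1-\dots-E_j$.
Modulo $H$, this is the pull-back of the strict transform of $Z$ in the $j$-th blow-up.
It is nef over $\PP^2$ because $Z$ is finite over $\PP^2$.
With $c_{m+1}=0$ we have
\[
A=(a/2-c_1)Z_0+\sum_{j=1}^m(c_j-c_{j+1})Z_j,
\]
which gives the first claim.
A component of a fiber of $Y$ is the strict transform of a fiber of $P$, or of a ruling of the $j$-th exceptional divisor for some $j$.
In the first case $Z_1$ is positive on it, and in the second case $Z_j$ is.
This gives the second claim.
\end{proof}

\subsection{Gluing and smoothing}
Let $\mu\in M/M_0$ have order $23$.
Up to sign, the $u_j$ run through all non-zero residues modulo $23$.
So we can choose a sign for each $w_x$, and number the resulting vectors $v_0,\dots,v_{11}$, in such a way that $\mu$ is the class of
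\[
L_1=\frac1{23}\sum_{i=0}^{11}i\,v_i .
\]
The only freedom is the sign of $v_0=\pm w_\infty$.
Let $C_i$ be the curve of class $H+v_i$, and put $L_2=\frac12(H+\sum v_i)-L_1\in M$.
We call the normal crossing variety
\[
X_0=Y_1\cup_ZY_2,\qquad Y_1=Y(L_1;C_{11},C_{10},\dots,C_6),\quad Y_2=Y(L_2;C_0,C_1,\dots,C_5),
\]
a \emph{standard union} on $Z$.
By Lemma \ref{lattice}(ii), the choices of $(v_0,\dots,v_{11})$ form a single $\Gamma$-orbit.
Proposition \ref{K3}(i) therefore shows that
\begin{equation}\label{connected}
\text{any two standard unions are joined by a chain of families of standard unions.}
\end{equation}

We use the following case of \cite[Theorem 4.2]{KN}.

\begin{Fact}\label{KNfact}
Let $Y_1\cup_ZY_2$ be a projective normal crossing $3$-fold with $Y_1,Y_2,Z$ smooth and connected.
Assume that its dualizing sheaf is trivial, that $N_{Z/Y_1}\otimes N_{Z/Y_2}\cong\cO_Z$, and that $H^2(\cO_{Y_1\cup Y_2})=H^1(\cO_{Y_i})=0$.
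Then its logarithmic deformations over $\CC[[t]]$, locally modelled on $xy=t$, are unobstructed.
\end{Fact}

\begin{Prop}\label{union}
Let $X_0$ be a standard union, with projection $f:X_0\to\PP^2$.
\begin{enumerate}
\item $X_0$ is projective, $\omega_{X_0}\cong\cO_{X_0}$, and $H^1(\cO)=H^2(\cO)=H^1(\cO(H))=0$.
The map $f$ is flat, and its fibers are curves with $h^0(\cO)=1$.
\item The deformations of $X_0$ are unobstructed, and some first order deformation has the local form $xy=t$ along $Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Number the exceptional divisors like the curves $C_i$, and consider the classes
\[
46\xi-\sum_{i\ge6}(4i-23)E_i\ \text{ on }Y_1,\qquad 46\xi-\sum_{i\le5}(23-4i)E_i\ \text{ on }Y_2 .
\]
They are ample over $\PP^2$ by Lemma \ref{ample}.
Modulo $\ZZ H$, both restrict on $Z$ to $\sum_{i\le5}2i\,v_i+\sum_{i\ge6}(23-2i)v_i$.
After adding suitable multiples of $H$, they glue to an ample line bundle.

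The dualizing sheaf is trivial because $Z$ is connected and anticanonical in both components.
The sequence
\[
0\to\cO_{X_0}\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_Z\to0
\]
shows that $f$ is flat, that $f_*\cO=\cO$, and that $R^1f_*\cO=\pi_*\cO_Z/\cO=\cO(-3)$.
The other claims follow from the Leray spectral sequence and base change.

(ii) Let $N_i=N_{Z/Y_i}$.
By \eqref{normal}, $N_1+N_2$ is a multiple of $H$ of degree zero, so $N_1+N_2=0$.
Thus Fact \ref{KNfact} applies.
It gives a formal deformation of $X_0$ over a power series ring, whose tangent space is spanned by the $t$-direction and by $H^1(\cT_{\log})$.
Here $\cT_{\log}$ is the relative logarithmic tangent sheaf.

Put $\cT^i=\mathcal{E}xt^i(\Omega_{X_0},\cO)$, so that $\cT^1\cong\cO_Z$.
In local coordinates with $xy=0$, the sheaf $\cT^0$ has generators $x\partial_x$, $y\partial_y$, $\partial_{z_1}$, $\partial_{z_2}$, and $\cT_{\log}$ has generators $x\partial_x-y\partial_y$, $\partial_{z_1}$, $\partial_{z_2}$.
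We have exact sequences
\begin{gather*}
0\to\cT_{\log}\to\cT^0\to\cO_Z\to0,\\
0\to H^1(\cT^0)\to\Ext^1(\Omega_{X_0},\cO)\to H^0(\cT^1)=\CC .
\end{gather*}
Since $H^1(\cO_Z)=0$, the space $H^1(\cT_{\log})$ maps onto $H^1(\cT^0)$.
The $t$-direction maps onto $H^0(\cT^1)$.
So this formal deformation over a smooth base has surjective Kodaira--Spencer map, and (ii) follows.
\end{proof}

From now on we fix an $M$-surface $Z$.
There are finitely many standard unions on $Z$, and by \eqref{connected} they are joined by finitely many compact paths of standard unions.
We can choose the ample line bundle above, replacing it by a power, so that it is very ample and has no higher cohomology along these paths.
Together with $f$, it embeds all of these varieties in one space $\PP^2\times\PP^r$.
By Proposition \ref{union}, their deformations are unobstructed, and both line bundles extend with their sections to any deformation.
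So they are smooth points of the Hilbert scheme of $\PP^2\times\PP^r$, and they lie in one connected component $\cH$ of its smooth locus.

Let $S\subset\cH$ be the open set of smooth $3$-folds all of whose fibers over $\PP^2$ are curves with $h^0(\cO)=1$.
We also fix a standard union $X_0$ on $Z$, and a smooth algebraic curve $T\subset\cH$ through $0=[X_0]$ with a tangent direction as in Proposition \ref{union}(ii).
After shrinking $T$, the total space $\cX$ of the family over $T$ is smooth and $T\setminus\{0\}\subset S$.
In particular $S$ is non-empty, smooth and irreducible.

\begin{Prop}\label{invariants}
For $s\in S$, the variety $X_s$ is a simply connected Calabi--Yau $3$-fold with $(h^{1,1},h^{2,1})=(2,8)$.
The map $X_s\to\PP^2$ is a flat genus one fibration of index $23$.
\end{Prop}

\begin{proof}
By deformation invariance, it suffices to treat $X_t$ for small $t\ne0$.
It is a Calabi--Yau $3$-fold with a flat genus one fibration by Proposition \ref{union}(i).

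Topologically $X_t=Y_1^\circ\cup Y_2^\circ$, where $Y_i^\circ$ is the complement of a tubular neighbourhood of $Z$ in $Y_i$.
The intersection is the circle bundle $Z^\circ$ of $N_1$, and collapsing the circles gives the specialization map $X_t\to X_0$.
The $3$-fold $Y_i$ is simply connected, and a ruling of its last exceptional divisor meets $Z$ transversally in one point.
So $Y_i^\circ$ is simply connected, and by van Kampen's theorem so is $X_t$.

By \eqref{normal}, the coefficient of $v_1$ in $N_1$ is $2/23$, so $N_1\ne0$.
With integral coefficients, the Gysin sequences give
\[
H^1(Z^\circ)=0,\qquad H^2(Z^\circ)=H^2(Z)/\ZZ N_1,\qquad H^2(Y_i^\circ)=H^2(Y_i)/\ZZ[Z].
\]
By the Mayer--Vietoris sequence, a class on $X_t$ is given by classes $y_i\in H^2(Y_i)$ whose restrictions to $Z$ agree modulo $N_1$.
Adding a multiple of $[Z]$ to $y_1$ makes them agree exactly. Hence
\[
\Pic(X_t)=H^2(X_t)=\{(y_1,y_2)\mid y_1|_Z=y_2|_Z\}\big/\ZZ([Z],-[Z]).
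\]
The group $H^2(Y_1)\oplus H^2(Y_2)$ has rank $16$, and its image in $H^2(Z)$ has rank $13$.
So $h^{1,1}=2$.
The Euler number is $e(Y_1)+e(Y_2)-2e(Z)=18+18-48=-12$, so $h^{2,1}=8$.

If $a_i$ is the coefficient of $\xi$ in $y_i$, then $(y_1,y_2)$ has degree $a_1+a_2$ on a fiber.
The classes $H,C_0,\dots,C_{11}$ generate $M_0$.
So a pair $(a_1,a_2)$ occurs if and only if $a_1L_1=a_2L_2$ in $M/M_0$, that is, if and only if $(a_1+a_2)\mu=a_2\tau$.
This forces $23\mid a_1+a_2$, and it holds for $(a_1,a_2)=(23,0)$.
\end{proof}

\section{Relative Picard varieties and their degenerations}\label{sec4}

In this section, we show that the relative Picard varieties of $X_t$ are again members of the family over $S$.

\subsection{Relative Picard varieties}
We recall a result of Bridgeland--Maciocia.
See Theorem 1.2, the paragraph after it, and Proposition 1.3 of \cite{BM}, together with \cite{BI} and \cite[Section 1]{Cal}.

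\begin{Fact}\label{BMfact}
Let $X\to\PP^2$ be a flat genus one fibration of a polarized Calabi--Yau $3$-fold, and let $k$ be prime to the fiber degree of the polarization.
Let $X^{(k)}$ be the irreducible component of the relative moduli space of stable sheaves which contains the line bundles of degree $k$ on smooth fibers.
Then $X^{(k)}$ is a Calabi--Yau $3$-fold with the Hodge numbers of $X$, and a universal sheaf gives an equivalence $D^b(X^{(k)})\cong D^b(X)$.
\end{Fact}

Let $X=X_s$.
Every class in $(\ZZ/23)^\times$ has a representative $k$ as in Fact \ref{BMfact}, and we always use such representatives.
Let $J$ be the Jacobian of the generic fiber of $X$ over $F=\CC(\PP^2)$, and let $\alpha\in H^1(F,J)$ be the class of the generic fiber.
This curve has a divisor of degree $23$ and no rational point, so $\alpha$ has order $23$.
The generic fiber of $X^{(k)}$ has class $k\alpha$.

Two Calabi--Yau $3$-folds of Picard number two, fibered over $\PP^2$ and birational over $\PP^2$, are isomorphic.
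Indeed, the birational map is an isomorphism in codimension one, and on both sides a divisor is relatively ample exactly when its fiber degree is positive.
So $X^{(k)}$ depends only on the class of $k$ in
\[
K=(\ZZ/23)^\times/\{\pm1\}\cong\ZZ/11,
\]
and $X^{(1)}\cong X$.

\begin{Lem}\label{family}
For each $k$, the $3$-folds $X_s^{(k)}$ form a smooth projective family over $S$.
\end{Lem}

\begin{proof}
Consider the relative moduli space of stable sheaves for the universal fibration over $\PP^2\times S$.
Let $\mathcal{Y}$ be the closure in it of the locus of line bundles of degree $k$ on smooth fibers.
Then $\mathcal{Y}$ is irreducible and projective over $S$, and $\mathcal{Y}_s\supset X_s^{(k)}$, with equality for general $s$.
As $S$ is normal, every $\mathcal{Y}_s$ is connected.

By the derived equivalence, the sheaves parametrized by $X_s^{(k)}$ have three-dimensional $\Ext^1$.
So $X_s^{(k)}$ is an open and closed subscheme of the moduli space for $X_s$.
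Hence $\mathcal{Y}_s=X_s^{(k)}$ as schemes for all $s$, and $\mathcal{Y}\to S$ is smooth.
\end{proof}

\subsection{Local modifications of the degeneration}
Put $B=\PP^2\times T$ and $B_0=\PP^2\times\{0\}$.
Let $\Omega\subset B$ be a small analytic neighbourhood of a point $o\in B_0$. We shrink $\Omega$ freely.
We call a proper flat family of curves $\cW\to\Omega$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item $\cW$ is smooth and has trivial canonical bundle.
\item The divisor $\{t=0\}\subset\cW$ is the restriction to $\Omega\cap B_0$ of a normal crossing union $Y_1\cup_ZY_2$, where $Y_1$ and $Y_2$ have the form $Y(L;\Sigma_1,\dots,\Sigma_m)$.
\item Each conic $Q_x$ through $o$ is used in exactly one of the two sequences of blow-ups.
\end{itemize}
Such a family is projective near $o$, since its fibers are curves.
The family $\cX\to B$ is admissible near every point of $B_0$.

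Let $A$ be a line bundle on an admissible family.
Write its restriction to $Y_i$ numerically as $a_i\xi-\sum c_xE_x$, where $E_x$ is the exceptional divisor over $Q_x$.
We define the \emph{position} of $Q_x$ to be $p_x=c_x$ if $Q_x$ is used in $Y_1$, and $p_x=-c_x$ if it is used in $Y_2$.

\begin{Lem}\label{flops}
Assume $a_1,a_2>0$.
Then there is an admissible family $\cW^+$, isomorphic to $\cW$ in codimension one over $\Omega$, such that the transform of $A$ has the same $a_1,a_2$ and satisfies \eqref{sorted} on both components.
\end{Lem}

\begin{proof}
We use three operations.

(a) \emph{Replacing the first curve by its conjugate.}
The kernel of $\pi_*L\to\pi_*(L|_{\Sigma_1})$ is $\pi_*(L(-\Sigma_1))$.
The corresponding elementary transformation gives
\[
Y(L;\Sigma_1,\Sigma_2,\dots)=Y(L-\Sigma_1;\iota\Sigma_1,\Sigma_2,\dots).
\]
The new tautological class is $\xi-E_1$, and the new exceptional class is $2H-E_1$.
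The family is unchanged, and the coefficient $c_1$ is replaced by $a_i-c_1$.

(b) \emph{Exchanging two consecutive curves.}
Before these two blow-ups, choose local equations $Z=\{z=0\}$, $\Sigma_j=\{z=g=0\}$ and $\Sigma_{j+1}=\{z=h=0\}$.
Blow up the ideal $(z,gh)$.
The chart $z=ghz'$ is smooth and contains the strict transform of $Z$.
The other chart is $\{zv=gh\}$, and its singularities are isolated of type $cA$.
The two orders of blowing up give two small resolutions, which differ by a flop.
The flopping curves are disjoint from $Z$, and hence from all later centres.
So the exchange is a flop in the smooth locus of $Y_1\cup Y_2$.
By \cite[Theorem 11.10]{KM}, a flop of a terminal $3$-fold extends to every deformation, compatibly with base change.
We obtain a new admissible family, and all coefficients $c_x$ are unchanged.

(c) \emph{Moving the last curve to the other component.}
Let $E\to\Sigma$ be the last exceptional divisor of $Y_1$, say.
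Since $Y_1+Y_2\sim0$, the normal bundle of $E$ in $\cW$ restricts to $\cO(-1)^{\oplus2}$ on the rulings.
Blow up $E$, and contract the resulting $\PP^1\times\PP^1$-bundle over $\Sigma$ in the other direction.
This flop blows down $E$ in $Y_1$ and blows up $\Sigma$ in $Y_2$, so the new family is admissible.
The coefficient of this curve changes sign, and the others are unchanged.

By (b), we can apply (a) and (c) to any of the curves.
Operation (c) preserves its position $p_x$.
Operation (a) reflects $p_x$ about $a_1/2$ if the curve is used in $Y_1$, and about $-a_2/2$ if it is used in $Y_2$.
Finitely many such reflections bring $p_x$ into $[-a_2/2,a_1/2]$.
We then use (c) to place the curve in $Y_1$ if $p_x\ge0$, and in $Y_2$ otherwise.
Finally we sort both sequences by (b).
\end{proof}

By Lemma \ref{ample}, the transform of $A$ is nef and big on $\cW^+$ over $\Omega$.
We apply the Kawamata--Viehweg vanishing theorem and the base point free theorem, in their analytic form \cite{Nak}.
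They show that the positive powers of $A$ have no higher direct images, and that $A$ is relatively semiample.
Since $\cW^+\to\Omega$ is flat, the direct images of these powers are locally free and commute with base change.
So the relative ample model of $A$ is flat over $\Omega$.

\subsection{The limit of $X_t^{(k)}$}

\begin{Prop}\label{limit}
Let $k\in K$.
For all small $t\ne0$, the $3$-fold $X_t^{(k)}$ is isomorphic over $\PP^2$ to $X_s$ for some $s\in S$.
\end{Prop}

\begin{proof}
We construct a model $\cX'\to B$ of the relative $\Pic^k$ of $\cX\to B$ whose central fiber is a standard union on $Z$.

\smallskip
\emph{Step 1: a model in codimension one.}
Consider $\Pic^k$ of the generic fiber of $\cX\to B$, and take its minimal regular models at the codimension one points of $B$.
They spread out to a projective family $\cV\to V$, where $B\setminus V$ has codimension at least two.
Let $A$ be a relatively ample line bundle on $\cV$.

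Every fiber of $\cX$ over $B_0$ has a smooth point, so $\cX\to B$ has sections \'etale locally along $B_0$.
A section identifies the generic fibers of $\cV$ and $\cX$.
The family $\cX$ is also minimal and regular in codimension one.
So over an \'etale neighbourhood of any point of $B_0$, the families $\cV$ and $\cX$ are isomorphic away from codimension two in the base.
In particular, the two components of a general fiber of $\cV$ over $B_0$ define an unramified double cover of $\PP^2$.
This cover is trivial, so $\{t=0\}\subset\cV$ has two components $Y_1'$ and $Y_2'$.

Let $a_1,a_2>0$ be the fiber degrees of $A$ on these components.
Adding $Y_1'$ to $A$ changes them by $(-2,2)$.
After replacing $A$ by $4A+(a_1-a_2)Y_1'$ and shrinking $V$, we may assume $a_1=a_2$.

\smallskip
\emph{Step 2: the ample model.}
Near each point $o\in B_0$, we transfer $A$ to a line bundle on $\cX$ and apply Lemma \ref{flops}. This gives local families $\cW^+$.
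Now replace $A$ by $nA+Y_1'$ with $n\gg0$.
This changes $(a_1,a_2,p_x)$ to $(na_1-2,na_2+2,np_x-1)$.
The positions remain in $[-a_2/2,a_1/2]$ and become non-zero.
After adjusting the families $\cW^+$ by (b) and (c), we may therefore assume that \eqref{sorted} holds, that all $c_x$ are positive, and that
\begin{equation}\label{cut}
\Bigl|\frac{a_i}{2(a_1+a_2)}-\frac14\Bigr|<\frac1{100}\qquad(i=1,2).
\end{equation}

Let $\cR_n$ be the reflexive extension to $B$ of the direct image of $A^{\otimes n}$.
Near $o$, it is the direct image of $A^{\otimes n}$ from $\cW^+$.
Let $\cX'$ be the closure of $\cV$ in $\PP(\cR_n)$ for sufficiently divisible $n$.
Then, near each point of $B_0$, the family $\cX'\to B$ is the relative ample model of $A$ on $\cW^+$.
In particular it is flat along $B_0$.
Let $X_0'$ be its central fiber, whose components we still denote by $Y_1'$ and $Y_2'$.

\smallskip
\emph{Step 3: the central fiber outside finitely many points.}
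Let $U\subset\PP^2$ be the complement of the points lying on two or more conics.
By Lemma \ref{ample}, $\cX'=\cW^+$ near each point of $U$.
So $Y_1'\cap Y_2'$ is, over $U$, a double cover branched along our sextic.
Since $U$ is simply connected, we can identify it with $Z_U=\pi^{-1}(U)$.

Over each conic $Q_x$, exactly one of the $Y_i'$ has reducible fibers.
The two components of these fibers meet $\Sigma_x^+$ and $\Sigma_x^-$ respectively, so they sweep out two distinct divisors.
Contract the one on whose rulings $A$ has the smaller degree $c_x$, choosing either in case of equality.
Let $H+v_x$, where $v_x=\pm w_x$, be the class of the curve in which this divisor meets $Z_U$.

After these contractions, $Y_i'$ becomes a $\PP^1$-bundle over $U$ containing $Z_U$.
As $\operatorname{Br}(U)=\operatorname{Br}(\PP^2)=0$, it has a tautological line bundle.
The restriction of this bundle to $Z_U$ extends to some $L_i'\in\Pic(Z)$, and the $\PP^1$-bundle is $\PP(\pi_*L_i')|_U$.
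Thus over $U$, the variety $X_0'$ agrees with
\[
X_0''=Y(L_1';\dots)\cup_ZY(L_2';\dots),
\]
where we order each sequence of curves by decreasing $c_x$.

The two normal bundles of $Z_U$ are inverse to each other, because $\cX'$ is smooth over $U$.
The two restrictions of $A$ to $Z_U$ agree.
These relations extend to $Z$, and modulo $H$ they read
\[
2L_1'+2L_2'\equiv\sum_xv_x,\qquad a_1L_1'-a_2L_2'\equiv\sum_xp_xv_x .
\]
Solving them modulo $\QQ H$, we get
\begin{equation}\label{theta}
L_1'\equiv\sum_x\theta_xv_x,\quad L_2'\equiv\sum_x\bigl(\tfrac12-\theta_x\bigr)v_x,\qquad
\theta_x=\frac{a_2/2+p_x}{a_1+a_2}\in\bigl[0,\tfrac12\bigr].
\end{equation}
Since $M$ is primitive in $\Pic(Z)$, we have $L_i'\in M$.
Moreover $L_1'+L_2'=\tau$ in $M/M_0$.
After exchanging the indices if necessary, we may assume that $L_1'$ has order $1$ or $23$ in $M/M_0$.

\smallskip
\emph{Step 4: the order is not $1$.}
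Suppose that it is.
Then $L_1'\in\ZZ H$ and all $\theta_x$ vanish, so no conic is used in the first component.
This holds also in the families $\cW^+$ at the points outside $U$, since they agree with $\cX'$ at nearby points of $U$.
As $a_1>0$, the contraction $\cW^+\to\cX'$ is finite on the first component, and it is an isomorphism near the points of that component outside $Z$.
So the normalization of $Y_1'$ is a $\PP^1$-bundle over all of $\PP^2$, necessarily $\PP(\pi_*\cO_Z)$, and $\PP(\pi_*\cO_Z)\setminus Z$ is an open subset of $X_0'$.

The quotient $\pi_*\cO_Z\to\cO(-3)$ defines a section of this bundle which is disjoint from $Z$ and has normal bundle $\cO(-3)$.
Since $H^1(\PP^2,\cO(-3))=0$, it deforms to a section of $X_t'\to\PP^2$ for all small $t$.
But for small $t\ne0$, the generic fiber of $X_t'\to\PP^2$ has class $k\alpha\ne0$.
This is a contradiction.

\smallskip
\emph{Step 5: conclusion.}
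The class $\mu$ of $L_1'$ has order $23$, so the $\theta_x$ are the numbers $0,\frac1{23},\dots,\frac{11}{23}$.
By \eqref{cut} and \eqref{theta}, we have $p_x>0$ exactly when $\theta_x\ge\frac6{23}$.
The coefficient $c_x$ increases with $\theta_x$ on the first component and decreases with $\theta_x$ on the second.
So $X_0''$ is a standard union on $Z$.

The line bundle $A$ extends from the part over $U$ to $X_0''$, and the extension is relatively ample by Lemma \ref{ample}.
Both $X_0'$ and $X_0''$ are flat over $\PP^2$.
The direct images of high powers of $A$ from these two varieties are therefore locally free, and they agree over $U$.
Hence they agree everywhere, compatibly with multiplication, and $X_0'\cong X_0''$.

The family $\cX'$ determines a section of $\cT^1\cong\cO_Z$.
It is non-zero over $U$, and so it vanishes nowhere.
Thus $X_t'$ is smooth for small $t\ne0$.
The embedding of $X_0''$ in $\PP^2\times\PP^r$ extends to small deformations, so $X_t'$ defines a point of $S$.
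Finally, $X_t'$ and $X_t^{(k)}$ have Picard number two and are birational over $\PP^2$, so they are isomorphic over $\PP^2$.
\end{proof}

\section{Birational classes of the partners}\label{sec5}

In this section, we first show that the $3$-folds $X_t^{(k)}$ are not all birational.
We then use Proposition \ref{limit} to separate all of them at a very general point of $S$.

Let $j_t\in\CC(\PP^2)$ be the $j$-invariant of $X_t\to\PP^2$, and let $G_t\subset\mathrm{PGL}_3(\CC)$ be its stabilizer.

\begin{Lem}\label{stabilizer}
For small $t\ne0$, the function $j_t$ is non-constant, and $G_t$ is finite of order prime to $11$.
\end{Lem}

\begin{proof}
Regard $j$ as a rational function on $B$.
Over a point of $B_0$ outside the sextic, the fiber of $\cX$ is a cycle of rational curves.
So $1/j$ is regular and vanishes at such a point.
Over a general point of a conic, the fiber has a node outside $Z$.
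Near this node, $\cX$ is given by $xy=g$, where $g$ is a function on $B$ restricting to a local equation of the conic.
Thus $j_t$ has a pole along $\{g=0\}$, and it is non-constant.

It follows that, as $t\to0$, the divisor of zeros of $j_t$ tends to a positive multiple of the sextic.
This limit is a stable plane curve in the sense of geometric invariant theory, and $\mathrm{PGL}_3$ acts properly on the stable locus.
So $G_t$ is finite for small $t\neq0$.
If $G_t$ contained elements of order $11$ for arbitrarily small $t$, a subsequence of them would converge to an element $\gamma$ of order $11$ preserving the sextic.

The sextic has genus $10$.
The Riemann--Hurwitz formula $18=11(2g'-2)+10n$ shows that $\gamma$ has exactly $n=4$ fixed points on it.
Having more than three fixed points in $\PP^2$, the element $\gamma$ fixes a line pointwise.
This line is nowhere tangent to the sextic, because $\gamma$ acts non-trivially on the tangent space of the sextic at each fixed point.
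So $\gamma$ has at least six fixed points on the sextic, a contradiction.
\end{proof}

The next argument follows C\u ald\u araru \cite[Section 2]{Cal}. Lemma \ref{stabilizer} controls the automorphisms of the base.

\begin{Lem}\label{three}
For small $t\ne0$, no three of the $3$-folds $X_t^{(k)}$, $k\in K$, are birational to each other.
\end{Lem}

\begin{proof}
Suppose that three of them are birational.
The birational maps are isomorphisms in codimension one, so they identify the Picard groups and the spaces of sections.
The three classes $H$ become non-zero effective classes which are not big.
They lie on the boundary of a two-dimensional pseudo-effective cone, so two of them are proportional.
Say these come from $X_t^{(k)}$ and $X_t^{(l)}$, with $k\ne l$ in $K$.
Both satisfy $h^0(mH)=\binom{m+2}2$ for $m\ge0$, and the Picard group is torsion-free by Propositions \ref{limit} and \ref{invariants}.
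So the two classes are equal.

The birational map between $X_t^{(k)}$ and $X_t^{(l)}$ therefore covers an element $\gamma\in\mathrm{PGL}_3$, and $\gamma\in G_t$.
It induces an automorphism $\varphi$ of $J$, semilinear over $\gamma$, whose action on $H^1(F,J)$ takes $k\alpha$ to $l\alpha$.
Let $n$ be the order of $\gamma$.
Then $\varphi^n$ is an automorphism of the elliptic curve $J$ over $F$, and $\varphi^n=\pm1$ because $j_t$ is non-constant.
Hence $(l/k)^n=1$ in $K$.
Since $|K|=11$ and $11\nmid n$, we get $k=l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the family of Proposition \ref{invariants}.
The $3$-folds $X_s^{(k)}$ are derived equivalent by Fact \ref{BMfact}.
By Lemma \ref{family}, $X_s^{(k)}$ is a deformation of $X_t^{(k)}$, which is a member of the original family by Proposition \ref{limit}.
This proves (i).

For $k\ne l$ in $K$, put
\[
S_{k,l}=\{s\in S\mid X_s^{(k)}\text{ is birational to }X_s^{(l)}\}.
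\]
For two smooth projective families over the same base, the locus where the fibers are birational is a countable union of closed subsets; see \cite{KT} and \cite[Section 4.1]{NO}.
By Lemma \ref{family}, this applies to $S_{k,l}$.
As $S$ is irreducible, it remains to show that $S_{k,l}\ne S$.

Suppose $S_{k,l}=S$, and fix a small $t\ne0$.
For every $m\in K$, the fibration $X_t^{(m)}\to\PP^2$ is a member of the family over $S$, by Proposition \ref{limit}.
Its relative Picard varieties of degrees $k$ and $l$ are then birational.
Their generic fibers have classes $km\alpha$ and $lm\alpha$.
So $X_t^{(km)}$ is birational to $X_t^{(lm)}$ for every $m\in K$.
Since $K$ has prime order, it is generated by $l/k$.
Hence all eleven $3$-folds $X_t^{(m)}$ are birational, contrary to Lemma \ref{three}.
This proves (ii).
\end{proof}

\begin{Rem}
For very general $s$, the relative Picard varieties of Fact \ref{BMfact} give exactly eleven birational classes.
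We have not shown that every Fourier--Mukai partner of $X_s$ is birational to one of them.
Nor does our construction decide whether $|\FM(X)|$ is bounded as $X$ ranges over all Calabi--Yau $3$-folds.
\end{Rem}

\begin{thebibliography}{CDW}

\bibitem[BC]{BC} L.~Borisov and A.~C\u ald\u araru, \emph{The Pfaffian--Grassmannian derived equivalence}, J. Algebraic Geom. \textbf{18} (2009), 201--222.

\bibitem[BCP]{BCP} L.~Borisov, A.~C\u ald\u araru and A.~Perry, \emph{Intersections of two Grassmannians in $\PP^9$}, J. Reine Angew. Math. \textbf{760} (2020), 133--162.

\bibitem[BI]{BI} T.~Bridgeland and S.~Iyengar, \emph{A criterion for regularity of local rings}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 723--726.

\bibitem[BM]{BM} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. \textbf{11} (2002), 629--657.

\bibitem[Cal]{Cal} A.~C\u ald\u araru, \emph{Non-birational Calabi--Yau threefolds that are derived equivalent}, arXiv:math/0601232.

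\bibitem[CDW]{CDW} A.~Clingher, R.~Donagi and M.~Wijnholt, \emph{The Sen limit}, arXiv:1212.4505.

\bibitem[CMV]{CMV} F.~M.~Cianci, D.~K.~Mayorga Pe\~na and R.~Valandro, \emph{High U(1) charges in type IIB models and their F-theory lift}, arXiv:1811.11777.

\bibitem[HT]{HT} S.~Hosono and H.~Takagi, \emph{Double quintic symmetroids, Reye congruences, and their derived equivalence}, J. Differential Geom. \textbf{104} (2016), 443--497.

\bibitem[Ino]{Ino} D.~Inoue, \emph{Calabi--Yau 3-folds from projective joins of del Pezzo manifolds}, arXiv:1902.10040.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KN]{KN} Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. \textbf{118} (1994), 395--409.

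\bibitem[KRS]{KRS} M.~Kapustka, M.~Rampazzo and P.~Samal, \emph{The last Picard rank 1 double-mirror Calabi--Yau pair?}, arXiv:2609.20704.

\bibitem[KSS]{KSS} J.~Knapp, E.~Scheidegger and T.~Schimannek, \emph{On genus one fibered Calabi--Yau threefolds with 5-sections}, arXiv:2107.05647.

\bibitem[KT]{KT} M.~Kontsevich and Y.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019), 415--432.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Homological projective duality for Grassmannians of lines}, arXiv:math/0610957.

\bibitem[Lee]{Lee} N.-H.~Lee, \emph{Calabi--Yau construction by smoothing normal crossing varieties}, Internat. J. Math. \textbf{21} (2010), 701--725.

\bibitem[Mor]{Mor} H.~Morimura, \emph{Reduced Tate--Shafarevich group}, arXiv:2205.11268.

\bibitem[MV]{MV} D.~K.~Mayorga Pe\~na and R.~Valandro, \emph{Weak coupling limit of F-theory models with MSSM spectrum and massless U(1)'s}, arXiv:1708.09452.

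\bibitem[Nak]{Nak} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem[NO]{NO} J.~Nicaise and J.~C.~Ottem, \emph{A refinement of the motivic volume, and specialization of birational types}, in: Rationality of Varieties, Progr. Math. \textbf{342}, Birkh\"auser, 2021.

\bibitem[OR]{OR} J.~C.~Ottem and J.~V.~Rennemo, \emph{A counterexample to the birational Torelli problem for Calabi--Yau threefolds}, J. Lond. Math. Soc. \textbf{97} (2018), 427--440.

\bibitem[Sch]{Sch} C.~Schnell, \emph{The fundamental group is not a derived invariant}, in: Derived Categories in Algebraic Geometry, Eur. Math. Soc., 2012, 279--285.

\end{thebibliography}

\end{document}
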